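\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A Grunwald--Wang theorem for Artin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field. We prove that for every place $v$ of $F$, with at
most one exception, every complex representation of the Galois group of $F_v$
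is the restriction of a representation of the Galois group of $F$ with solvable
image. The exceptional place, if there is one, is dyadic and is described
explicitly. There we find the first dimension in which the statement fails;
for $F=\Q$ it is $16$. We also show that arbitrary $n$-dimensional
representations can be prescribed at two or more finite places if and only if
all their residue characteristics exceed $n$. This answers a question of Khare
and Prasad, apart from the existence of extensions with non-solvable image at
the exceptional place.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field with absolute Galois group $\Gamma_F$, and for each
place $v$ of $F$ let $\Gamma_v\subset\Gamma_F$ be a decomposition group. Unless
other coefficients are mentioned, representations of these groups are
continuous, complex and finite dimensional, and so have finite image. Let $S$
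be a finite set of places. A family $(\varphi_v)_{v\in S}$ of $n$-dimensional
representations of the groups $\Gamma_v$ is said to \emph{extend to $F$} if
there is an $n$-dimensional representation $\rho$ of $\Gamma_F$ with
$$\rho|_{\Gamma_v}\cong\varphi_v\qquad\text{for all } v\in S.$$

For $n=1$ every family extends, by the theorem of Grunwald and Wang. The
question of an analogue for $n>1$ was raised by Khare and Prasad in \cite{KP},
where unramified local data are considered. The difficulty is that both $F$ and
$n$ are fixed. A single $\varphi_v$ is easily globalised if one may enlarge $F$,
and it is always a summand of the restriction of some larger representation of
$\Gamma_F$.

Most of the earlier work deals with the Grunwald problem, in which $\rho$ must
take its values in a given finite group. Neukirch \cite{Ne} solved this for
solvable groups of order prime to the number of roots of unity in $F$.
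Henniart \cite{He} studied the realisation of a local Galois extension by a
global one with the same group; his results, which concern odd residue
characteristic, give for instance the case $F=\Q$, $v\neq 2$ of Theorem
\ref{main} below. Following the work of Harpaz and Wittenberg \cite{HW} on
supersolvable groups, Demeio \cite{De} has shown that for solvable groups the
Brauer--Manin obstruction is the only one. This obstruction does occur, the
first example being Wang's unramified extension of $\Q_2$ of degree $8$
\cite{Wa}. For characters one gets round it by doubling the order. A primitive
representation, however, lies in very few finite linear groups, and it is not
clear that there is enough room to do anything similar. We show that there is,
except in one situation.

Put $\eta_j=\zeta_{2^j}+\zeta_{2^j}^{-1}$, so that $\eta_{j+1}^2=2+\eta_j$, and
let $s=s(F)\geq 2$ be the largest integer with $\eta_s\in F$. Let $S_0(F)$ be
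the set of places of $F$ at which
$$F(\zeta_{2^{s+1}})=F\bigl(\sqrt{-1},\sqrt{2+\eta_s}\,\bigr)$$
has local degree $4$. These places are dyadic. We call $v$
\emph{exceptional} if $S_0(F)=\{v\}$ and $[F_v:\Q_2(\eta_s)]$ is odd.

Our main result is as follows.

\begin{theorem}\label{main}
Let $v$ be a finite place of a number field $F$.
\begin{enumerate}
\item If $v$ is not exceptional, every representation of $\Gamma_v$ is the
restriction of a representation of $\Gamma_F$ with solvable image.
\item If $v$ is exceptional, the same holds for every representation of
dimension less than $2^{2^s}$.
\item If $v$ is exceptional, $\Gamma_v$ has an irreducible representation of
dimension $2^{2^s}$ which is not the restriction of any representation of
$\Gamma_F$ with solvable image.
\end{enumerate}
\end{theorem}

Every dyadic place of odd degree over $\Q_2(\eta_s)$ belongs to $S_0(F)$. Hence
$F$ has no exceptional place if $[F:\Q(\eta_s)]$ is even. This covers all
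totally imaginary fields, and all quadratic fields other than $\Q(\sqrt2)$. For
$F=\Q$ the place $2$ is exceptional, and $2^{2^s}=16$.

For more than one place the answer is quite different.

\begin{theorem}\label{several}
Let $S$ be a finite set of places of $F$ containing at least two finite places.
Every family $(\varphi_v)_{v\in S}$ of $n$-dimensional representations extends
to $F$ if and only if all the finite places in $S$ have residue characteristic
greater than $n$. In that case the extension can be taken to be irreducible.
\end{theorem}

We deduce this in Section 6 from a statement about homomorphisms into any
connected complex reductive group.

The proof of Theorem \ref{main} uses the description of primitive local
representations, due to Koch \cite{Ko}, to reduce to a problem about tame
symplectic modules over $\F_p$, where $p$ is the residue characteristic. For odd
$p$ such a module can be globalised with the same image, by the usual methods
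for embedding problems. The main point is the case $p=2$. There we let the image
grow inside the normaliser of a torus over $\F_2$, and check that Wang's
obstruction then survives only at an exceptional place.

One case of the question is not decided here. At an exceptional place, and in
dimension at least $2^{2^s}$, we do not know whether an extension with
non-solvable image always exists. Part (3) of the theorem shows that no
construction by solvable extensions can supply one.

\section{Local and global cohomology classes}

We first recall the theorem of Grunwald and Wang in its precise form, see
\cite[Chapter X]{AT}. Characters of $\Gamma_v$ are viewed as characters of
$F_v^\times$ by class field theory.

\begin{theorem}\label{GW}
Let $S$ be a finite set of places, and let $\chi_v:\Gamma_v\to\Z/m$ be a
homomorphism for each $v\in S$. These fail to be the restrictions of a
homomorphism $\Gamma_F\to\Z/m$ if and only if $2^{s+1}\mid m$,
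$S_0(F)\subset S$, and
$$\sum_{v\in S_0(F)}\chi_v\bigl((2+\eta_s)^{m/2}\bigr)\neq0 .$$
\end{theorem}

There is thus no obstruction for $m$ prime, and any obstruction disappears when
$\Z/m$ is embedded in $\Z/2m$. The element $2+\eta_s$ is a uniformiser of the
totally ramified extension $\Q_2(\eta_s)$ of $\Q_2$. So the unramified
homomorphism $\Gamma_v\to\Z/m$ taking Frobenius to $a$ fails to extend to a
homomorphism $\Gamma_F\to\Z/m$ exactly when
\begin{equation}\label{wang}
S_0(F)=\{v\},\qquad 2^{s+1}\mid m,\qquad ae\ \text{ is odd},
\end{equation}
where $e$ is the ramification index of $F_v$ over $\Q_2(\eta_s)$. If the residue
field of $F_v$ has $2^r$ elements, then $[F_v:\Q_2(\eta_s)]=er$.

Let $v$ be a finite place and $E$ a finite extension of $F_v$. By a
\emph{model} of $E$ we mean a finite extension $K$ of $F$ such that
\begin{enumerate}
\item[(i)] $K\otimes_FF_v\cong E$;
\item[(ii)] the Galois closure of $K/F$ has solvable Galois group;
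\item[(iii)] the place $w$ of $K$ above $v$ is exceptional only if $v$ is.
\end{enumerate}
These conditions are preserved in towers. Note also that $s(K)\geq s(F)$.

\begin{lemma}\label{models}
{\bf 1.} There is a finite set $\Sigma$ of finite places of $F$, not containing
$v$, such that {\rm(iii)} holds for every $K$ which satisfies {\rm(i)} and has a
place of local degree one above each place of $\Sigma$.

{\bf 2.} Every tamely ramified extension $E/F_v$ has a model.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the dyadic places other than $v$, and of one further
place at which $2+\eta_s$ is not a square. Because of this last place,
$\eta_{s+1}\notin K$, so $s(K)=s(F)$. Suppose that $w$ is exceptional. Then
$v\in S_0(F)$, and $[F_v:\Q_2(\eta_s)]$ is odd. Any other place of $S_0(F)$
would lie in $\Sigma$, and would give a second place in $S_0(K)$. So $v$ is
exceptional.

For the second part we may assume that $E/F_v$ has prime degree $\ell$. If it is
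unramified, Theorem \ref{GW} gives a cyclic extension of degree $\ell$ which is
inert at $v$ and split at $\Sigma$. Otherwise $E=F_v(\varpi^{1/\ell})$ for a
uniformiser $\varpi$, and we take $K=F(b^{1/\ell})$, with $b\in F$ close to
$\varpi$ at $v$ and close to $1$ at $\Sigma$.
\end{proof}

The next lemma is a standard consequence of Poitou--Tate duality.

\begin{lemma}\label{PT}
Let $M$ be a finite $\Gamma_F$-module, $M'={\rm Hom}(M,\bar F^\times)$, and let
$\Delta'$ be the image of $\Gamma_F$ in $\Aut(M')$. For a finite set $S$ of
finite places, the map
$$H^1(F,M)\longrightarrow\prod_{v\in S}H^1(F_v,M)$$
is surjective in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma_v$ acts trivially on $M'$ for all $v\in S$;
\item[(b)] $M$ is an $\ell$-group, and the Sylow $\ell$-subgroups of $\Delta'$
are cyclic;
\item[(c)] $H^1(\Delta',M')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
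By duality \cite[Chapter IX, \S2]{NSW}, it is enough to show that a class
$c\in H^1(F,M')$ which vanishes at all places outside $S$ also vanishes at the
places of $S$. By Chebotarev's theorem, $c$ is inflated from $\Delta'$, and its
restriction to every cyclic subgroup of $\Delta'$ is zero. In case (a) the
groups $\Gamma_v$, $v\in S$, have trivial image in $\Delta'$. In cases (b) and
(c) we get $c=0$.
\end{proof}

We also use Tate's theorem that a projective representation of the absolute
Galois group of a local or global field lifts to a representation
\cite[\S6]{Se}. Two lifts differ by a character.

\section{Primitive representations}

In this section $k$ is a finite extension of $\Q_p$ with residue field $\F_q$
and absolute Galois group $\Gamma_k$. The results are essentially those of Koch
\cite{Ko}. We prove them in the form in which they will be needed.

\begin{lemma}\label{tame}
Let $V$ be an irreducible $\F_p[\Gamma_k]$-module, and $T$ the image of
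$\Gamma_k$ in $GL(V)$. Then $T$ has no nontrivial normal $p$-subgroup. It is
generated by a generator $t$ of the image of inertia, which has order prime to
$p$, and a Frobenius element $g$, with $gtg^{-1}=t^q$. Its Sylow $p$-subgroups
are cyclic, and $H^1(T,V)=H^2(T,V)=0$.
\end{lemma}

\begin{proof}
The fixed vectors of a normal $p$-subgroup form a nonzero submodule, so such a
subgroup is trivial. Thus wild inertia acts trivially, which gives the structure
of $T$. For the last assertion we may assume that $T\neq1$, so that $V^T=0$.
Put $I=\langle t\rangle$. Then $H^i(T,V)=H^i(T/I,V^I)$. The group $T/I$ is
cyclic, so $H^2$ is a quotient of $V^T$, and $H^1$ has the same order as $H^2$.
\end{proof}

Let $A$ be an elementary abelian $\ell$-subgroup of $PGL_n(\C)$. Commutators of
lifts to $GL_n(\C)$ define an alternating pairing on $A$, with values in
$\mu_\ell\cap\mu_n$. If the pairing is nondegenerate, the lifts span a simple
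subalgebra of $M_n(\C)$ of dimension $|A|$. If moreover $|A|=n^2$, we call $A$ a
\emph{Heisenberg subgroup}. Such a subgroup is its own centraliser in
$PGL_n(\C)$, and by the Skolem--Noether theorem its normaliser $N(A)$ fits into
an exact sequence
\begin{equation}\label{clifford}
1\longrightarrow A\longrightarrow N(A)\longrightarrow Sp(A)\longrightarrow1.
\end{equation}
Every symplectic space over $\F_\ell$ with $n^2$ elements occurs as a
Heisenberg subgroup.

A linear or projective group is \emph{primitive} if it is irreducible and does
not permute the summands of a nontrivial direct sum decomposition of $\C^n$.

\begin{lemma}\label{minimal}
Let $G\subset PGL_n(\C)$ be finite, solvable and primitive, with $n>1$, and let
$A$ be a minimal normal subgroup. Then $A$ is an elementary abelian
$\ell$-group for a prime $\ell\mid n$, and its pairing is nondegenerate.
\end{lemma}

\begin{proof}
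The group $A$ is elementary abelian because $G$ is solvable. The radical of the
pairing is normal in $G$. If it were all of $A$, the lifts of $A$ would commute,
and $G$ would permute their common eigenspaces, of which there are at least two.
So the pairing is nondegenerate, and in particular $\mu_\ell\subset\mu_n$.
\end{proof}

\begin{lemma}\label{koch}
{\bf 1.} Let $\varphi$ be a primitive representation of $\Gamma_k$ of dimension
$n>1$ which is not a tensor product of two representations of smaller dimension.
Then its projective image contains a normal Heisenberg $p$-subgroup $V$ which is
irreducible as a $\Gamma_k$-module.

{\bf 2.} Conversely, let $V$ be an irreducible symplectic
$\F_p[\Gamma_k]$-module with $n^2$ elements. Then there is a primitive
representation of $\Gamma_k$ of dimension $n$ whose projective image contains
$V$ as a normal Heisenberg subgroup, with the given action of $\Gamma_k$.
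\end{lemma}

\begin{proof}
Let $V$ be a minimal normal subgroup of the projective image $G$ of $\varphi$.
By Lemma \ref{minimal}, its lifts span a subalgebra $M_b(\C)$, with $b>1$, which
is normalised by $G$. So $G\subset PGL_b(\C)\times PGL_{n/b}(\C)$. By Tate's
theorem $\varphi$ is a tensor product of representations of dimensions $b$ and
$n/b$. Hence $b=n$, and $V$ is a Heisenberg subgroup.

Suppose that $V$ is not a $p$-group. The image of wild inertia is then a normal
subgroup of order prime to $|V|$. It centralises $V$, and is therefore trivial.
So $G$ is metacyclic, and its minimal normal subgroups are cyclic. This
contradicts the nondegeneracy of the pairing.

For the converse, realise $V$ as a Heisenberg subgroup, and let $T\subset Sp(V)$
be the image of $\Gamma_k$. As $H^2(T,V)=0$, the inverse image of $T$ in $N(V)$
is a semidirect product $V\rtimes T$. By the local Euler characteristic formula,
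$H^1(k,V)\neq0$. A cocycle with nonzero class defines a homomorphism
$\Gamma_k\to V\rtimes T$. Its image meets $V$ nontrivially because
$H^1(T,V)=0$, and so contains $V$. Lift this homomorphism to a representation.

This representation is irreducible, since the lifts of $V$ span $M_n(\C)$.
Suppose that it permutes the summands of a decomposition into $d>1$ subspaces.
Then $V$ permutes them transitively. The kernel of this action of $V$ is a
proper submodule, hence zero. As $V$ is abelian, $d=|V|=n^2$, which is absurd.
\end{proof}

\section{Globalisation of tame modules, and the extension theorem}

Let $v$ be a finite place of $F$, let $k=F_v$, and keep the notation $p$, $q$ of
the last section. Parts (1) and (2) of Theorem \ref{main} rest on the following
result.

\begin{theorem}\label{modules}
Let $V$ be an irreducible $\F_p[\Gamma_v]$-module, given with or without an
invariant symplectic form. Assume that $v$ is not exceptional, or that
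$\dim V<2^{s+1}$. Then the action extends to an action of $\Gamma_F$, preserving
the form if there is one, with the following properties.
\begin{enumerate}
\item The image $\Delta$ of $\Gamma_F$ in $GL(V)$ is solvable.
\item $H^2(\Delta,V)=0$.
\item The map $H^1(F,V)\to\prod_{u\in S}H^1(F_u,V)$ is surjective for every
finite set $S$ of finite places.
\end{enumerate}
\end{theorem}

We will use the following remark several times. Let $M\rtimes B$ be a
semidirect product with $M$ abelian, and let $\beta:\Gamma_F\to B$ be a
homomorphism. Lifts of $\beta$ to $M\rtimes B$ are the same as $1$-cocycles with
values in $M$. A lift of $\beta|_{\Gamma_v}$ therefore extends to a lift of
$\beta$ as soon as its class in $H^1(F_v,M)$ comes from $H^1(F,M)$.

\begin{proof}[Proof of Theorem \ref{modules}]
Let $T$, $t$, $g$ be as in Lemma \ref{tame}. If $T=1$ we take the trivial
action, and (3) follows from Lemma \ref{PT}(b). So assume that $T\neq1$.

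\vspace{2mm}
\noindent{\it The case of odd $p$.} Let $I=\langle t\rangle$, and let $f$ be the
order of $g$. The tame quotient of $\Gamma_v$ is the semidirect product of tame
inertia and $\hat\Z$. So $\Gamma_v\to T$ factors through $I\rtimes\Z/f$, where
$1\in\Z/f$ acts on $I$ by the $q$-th power and maps to $g$. By \eqref{wang}, the
unramified homomorphism $\Gamma_v\to\Z/f$ extends to $\Gamma_F$. This makes $I$
a $\Gamma_F$-module which is isomorphic to $\mu_{|I|}$ over $F_v$. By Lemma
\ref{PT}(a), the homomorphism $\Gamma_v\to I\rtimes\Z/f$ extends to $\Gamma_F$.

We obtain an action of $\Gamma_F$ on $V$ with $\Delta=T$, and (1) and (2) follow
from Lemma \ref{tame}. The image of $\Gamma_F$ in $\Aut(V')$ is a subquotient of
$T\times\F_p^\times$, so its Sylow $p$-subgroups are cyclic. Thus (3) follows
from Lemma \ref{PT}(b).

\vspace{2mm}
From now on $p=2$.

\vspace{2mm}
\noindent{\it A commutative algebra normalised by $T$.} Let $j\geq1$ be minimal
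such that $z=g^j$ commutes with $t$. Then $z$ is central, and
$Z=\langle t,z\rangle$ is a nontrivial abelian normal subgroup of index $j$. By
Lemma \ref{tame} it has odd order, and $V^Z=0$ because $V$ is irreducible. The
subalgebra $\cA\subset{\rm End}(V)$ generated by $Z$ is a product of finite
fields.

We claim that $V$ is free of rank one over $\cA$. Let $\lambda$ be a character
of $Z$ which occurs in $\bar V=V\otimes\bar\F_2$. A nontrivial subgroup of
$\langle t\rangle$ is normal in $T$, and so fixes no nonzero vector. Hence
$\lambda$ is faithful on $\langle t\rangle$. Its $j$ conjugates under $T/Z$ are
therefore distinct, and $\Ind_Z^T\lambda$ is irreducible. Now $\bar V$ is a sum
of pairwise non-isomorphic irreducible modules, since $V$ is irreducible over a
finite field. By Frobenius reciprocity $\lambda$ occurs in $\bar V$ exactly
once, which proves the claim.

If there is no form, write $\cA=\prod\cA_i$ as a product of fields. If there is
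one, its adjoint involution $*$ acts on $Z$ by inversion, and we write
$\cA=\prod\cA_i$ as a product of minimal $*$-stable factors. We get a
decomposition $V=\bigoplus V_i$, orthogonal in the second case, whose summands
are permuted transitively by $T/Z$. The stabiliser of $V_1$ in $\Gamma_v$ is
thus $\Gamma_{k'}$ for an unramified extension $k'/k$, and
$V=\Ind_{k'}^{k}V_1$.

Identify $V_1$ with $\cA_1$. The group of automorphisms of $V_1$ which normalise
$\cA_1$, and preserve the form if there is one, is a semidirect product
$U\rtimes B$, as follows. Here $\F$ is a finite field, of degree $m$ over
$\F_2$.
\begin{itemize}
\item If there is no form, then $\cA_1=\F$, $U=\F^\times$ and
$B=\Gal(\F/\F_2)$.
\item If there is a form, then either $\cA_1=\F$ and $*$ is nontrivial (because
$V^Z=0$ and $|Z|$ is odd), or $\cA_1=\F\times\F$ and $*$ exchanges the factors.
The form is $\tr_{\cA_1/\F_2}(cxy^*)$ for some invertible $c=c^*$. As $c$ is of
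the shape $bb^*$, we can choose the identification so that $c=1$. Then
$U=\{u\in\cA_1: uu^*=1\}$, and $B$ is the group of automorphisms of $\cA_1$
which commute with $*$. So $B$ is $\Gal(\F/\F_2)$ or
$\Gal(\F/\F_2)\times\langle*\rangle$, respectively.
\end{itemize}
In all cases $U$ is cyclic of odd order, and $B$ is $\Z/m$ or $\Z/m\times\Z/2$,
where $1\in\Z/m$ is the squaring map.

\vspace{2mm}
\noindent{\it Extending the action on $V_1$.} By Lemma \ref{models}, $k'$ has a
model $K$. Let $w$ be its place above $v$, so that $\Gamma_w=\Gamma_{k'}$, and
let $2^{r}$ be the order of its residue field. The homomorphism
$\Gamma_w\to U\rtimes B\to B$ is unramified, because $t\in\cA$. Let $a$ be the
component in $\Z/m$ of the image of Frobenius.

We claim that $\Gamma_w\to B$ extends to $\Gamma_K$. A factor $\Z/2$ causes no
difficulty, so suppose that \eqref{wang} holds for $K$, $w$, $m$ and $a$. Then
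$\dim V\geq m\geq2^{s+1}$. By our assumption $v$ is not exceptional, and hence
neither is $w$. As $S_0(K)=\{w\}$ and $e$ is odd, $r$ must be even. Let $t_1$
and $z_1$ be the images of $t$ and $z$ in the first factor $\F$ of $\cA_1$. They
generate $\F$ over $\F_2$. Conjugation by Frobenius fixes $z$ and raises $t$ to
the power $2^{r}$, while it acts on $U$ as the power $\pm2^a$. Therefore
$$z_1^{\pm2^a}=z_1,\qquad t_1^{\pm2^a}=t_1^{2^{r}}.$$
So the degrees of $z_1$ and $t_1$ over $\F_2$ divide $2a$ and $2(r-a)$
respectively. Both $a$ and $r-a$ are odd, and we conclude that $4\nmid m$. This
contradicts \eqref{wang}, and proves the claim.

Now $U$ is a $\Gamma_K$-module. Each of its Sylow subgroups is cyclic of odd
prime power order, and so has a cyclic automorphism group. By Lemma
\ref{PT}(b), the homomorphism $\Gamma_w\to U\rtimes B$ extends to $\Gamma_K$.

\vspace{2mm}
\noindent{\it Conclusion.} Consider $\Ind_K^FV_1$, with the orthogonal sum of
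the forms if there is a form. Since $\Gamma_F=\Gamma_v\Gamma_K$, its restriction
to $\Gamma_v$ is $V$, and the image $\Delta$ of $\Gamma_F$ normalises $\cA$. The
group $\Delta$ is solvable, because $U\rtimes B$ and the group of the Galois
closure of $K/F$ are. Its normal subgroup $\Delta\cap\cA^\times$ has odd order
and contains $Z$, so it fixes no nonzero vector of $V$ or of the dual module
$V'$. By the Hochschild--Serre spectral sequence,
$H^i(\Delta,V)=H^i(\Delta,V')=0$ for all $i$. This gives (2), and (3) follows
from Lemma \ref{PT}(c).
\end{proof}

\begin{proof}[Proof of parts {\rm(1)} and {\rm(2)} of Theorem \ref{main}]
Let $\varphi$ be a representation of $\Gamma_v$ of dimension $n$, and assume
that $v$ is not exceptional or that $n<2^{2^s}$. We argue by induction on $n$,
for all $F$ and $v$ at once. The case $n=1$ is contained in Theorem \ref{GW}. If
$\varphi$ is a direct sum or a tensor product of representations of smaller
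dimension, we extend these separately.

Suppose next that $\varphi=\Ind_E^k\varphi'$ with $E\neq k$. By transitivity of
induction we may assume that $E/k$ has no proper intermediate field. We show
that $E$ has a model. If $E/k$ is tame this is Lemma \ref{models}. If not,
$[E:k]$ is a power of $p$, and $\Gamma_v$ acts on the set of $k$-embeddings of
$E$ into $\bar k$ as a primitive solvable permutation group. This set is
therefore an affine space under an irreducible $\F_p[\Gamma_v]$-module $V$, with
$|V|=[E:k]\leq n$, and the affine action is given by a class in $H^1(F_v,V)$.

Apply Theorem \ref{modules} to $V$, with no form. Choose a class in $H^1(F,V)$
which is the given one at $v$, and is zero at the places of the set $\Sigma$ of
Lemma \ref{models}. We obtain an affine action of $\Gamma_F$ on $V$, with
solvable image, which extends the transitive action of $\Gamma_v$, and in which
$\Gamma_u$ has a fixed point for each $u\in\Sigma$. The fixed field $K$ of the
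stabiliser of a point is then a model of $E$.

The induction hypothesis applies to $K$, its place above $v$, and $\varphi'$. It
gives an extension $\rho'$ of $\varphi'$ to $\Gamma_K$ with solvable image. Then
$\Ind_K^F\rho'$ has solvable image and restricts to $\varphi$.

We are left with a representation $\varphi$ as in the first part of Lemma
\ref{koch}. It gives a homomorphism $\bar\varphi:\Gamma_v\to N(V)$, where $V$ is
an irreducible symplectic module with $n^2$ elements. If $v$ is exceptional, then
$\dim V=2\log_2n<2^{s+1}$. So Theorem \ref{modules} extends the action on $V$ to
a homomorphism $\Gamma_F\to\Delta\subset Sp(V)$. By property (2), the inverse
image of $\Delta$ in \eqref{clifford} is a semidirect product $V\rtimes\Delta$.
By property (3), $\bar\varphi$ extends to a homomorphism
$$\Gamma_F\longrightarrow V\rtimes\Delta\subset PGL_n(\C).$$
Lift this to a representation $\rho$ by Tate's theorem. Its image is solvable,
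and $\rho|_{\Gamma_v}=\varphi\otimes\chi_v$ for some character $\chi_v$. If
$\chi$ is a character of $\Gamma_F$ extending $\chi_v$, then
$\rho\otimes\chi^{-1}$ is the required representation.
\end{proof}

\noindent{\bf Remark :} Let $v$ be a finite place which is not exceptional. An
irreducible representation of the Weil group of $F_v$ is a Galois representation
twisted by a complex power of the absolute value, and such a power extends to
the Weil group of $F$. So every semisimple representation of the local Weil
group extends to the global one. In the same way every semisimple
representation of $\Gamma_v$ over $\bar\F_\ell$ extends to $\Gamma_F$, for any
prime $\ell$. Indeed an irreducible one lifts to characteristic zero by the
Fong--Swan theorem, and one can extend the lift and reduce it again.

\section{The exceptional place}

We now prove part (3) of Theorem \ref{main}. Let $v$ be exceptional. Then
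$q=2^r$ with $r$ odd, and the index $e$ in \eqref{wang} is odd. Put $h=2^s$ and
$n=2^h$, and let $\F$ be the field with $2^{2h}$ elements. We take $V=\F$, with
the symplectic form
$$\langle x,y\rangle=\tr_{\F/\F_2}\bigl(xy^{2^h}\bigr).$$
The elements of $\F^\times$ which preserve this form make up the cyclic group
$C$ of order $2^h+1$. If $\ell$ is a prime divisor of $2^h+1$, then $2$ has
order exactly $2h$ modulo $\ell$, because $h$ is a power of $2$. It follows that
$\ell>2h$, and that every nontrivial element of $C$ generates the field $\F$.

Let tame inertia act on $V$ through a surjection onto $C$, and let a Frobenius
element act by $x\mapsto x^q$. This makes $V$ an irreducible symplectic
$\F_2[\Gamma_v]$-module. Let $\varphi$ be a primitive representation of
dimension $n$ attached to $V$ by the second part of Lemma \ref{koch}. Suppose
that $\varphi=\rho|_{\Gamma_v}$, where $\rho$ has solvable image, and let
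$G\subset PGL_n(\C)$ be the projective image of $\rho$. It is primitive, and it
contains $V$.

We first show that $V$ is normal in $G$. Let $A$ be a minimal normal subgroup of
$G$. By Lemma \ref{minimal} it is an abelian $2$-group, so the $2$-group $V$
centralises a nontrivial element of $A$. As $V$ is its own centraliser,
$A\cap V\neq1$. By irreducibility $V\subset A$, and since $A$ is abelian, $A=V$.

Thus $R=G/V$ is a solvable subgroup of $Sp(V)$ containing $C$. Let $D$ be a
minimal normal subgroup of $R$. It is abelian, and it has odd order because $R$
acts faithfully and irreducibly on $V$. At most $2h$ characters of $D$ occur in
$V\otimes\bar\F_2$, and $C$ permutes them. All prime divisors of $|C|$ exceed
$2h$, so $C$ fixes each of these characters. As they separate the elements of
$D$, the group $C$ centralises $D$. Hence $D$ acts $\F$-linearly, and
$$D\subset\F^\times\cap Sp(V)=C.$$
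Therefore $D$ generates the subalgebra $\F$ of ${\rm End}(V)$, and $R$
normalises this subalgebra. We obtain a homomorphism
$$\Gamma_F\longrightarrow R\longrightarrow\Gal(\F/\F_2)=\Z/2^{s+1}.$$
Its restriction to $\Gamma_v$ is unramified, and takes Frobenius to the odd
number $r$. By \eqref{wang} there is no such homomorphism. The proof of Theorem
\ref{main} is complete.

\vspace{3mm}
\noindent{\bf Example :} For $F=\Q$ and $v=2$ we have $V=\F_{256}$, and the
action on $V$ can be taken to factor through the Galois group of
$\Q_2(\zeta_{17},2^{1/17})$, of order $17\cdot8$. The representation $\varphi$
has dimension $16$. Any Artin representation of $\Q$ which restricts to it at
$2$ must have non-solvable image, whereas every representation of dimension at
most $15$ has an extension with solvable image.

\vspace{3mm}
\noindent{\bf Remark :} Let $F'/F$ be any quadratic extension in which $v$
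splits. The two places above $v$ have isomorphic completions, so both or neither
of them lie in $S_0(F')$, and neither is exceptional. Every representation of
$\Gamma_v$ therefore extends to $F'$.

\section{Several places}

Let $\cG$ be a connected complex reductive group with Weyl group $W$. A family
of continuous homomorphisms $\varphi_v:\Gamma_v\to\cG$, $v\in S$, is said to
extend to $F$ if there is a continuous homomorphism $\Gamma_F\to\cG$ whose
restriction to each $\Gamma_v$ is conjugate to $\varphi_v$.

\begin{theorem}\label{reductive}
Let $(\varphi_v)_{v\in S}$ be such a family, and let $u\notin S$ be a finite
place. The following are equivalent.
\begin{enumerate}
\item The image of each $\varphi_v$ normalises a maximal torus of $\cG$.
\item For every unramified $\varphi_u:\Gamma_u\to\cG$, the family
$(\varphi_v)_{v\in S\cup\{u\}}$ extends to $F$.
\end{enumerate}
These conditions hold if no finite place of $S$ has residue characteristic
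dividing $|W|$.
\end{theorem}

Before the proof we record two facts on tori. Let $X$ be a lattice on which
$\Gamma_F$ acts through a finite quotient, and regard $\cT=X\otimes\C^\times$ as
a discrete module.

\begin{lemma}\label{tori}
{\bf 1.} A class in $H^2(F,\cT)$ which vanishes at all real places is zero.

{\bf 2.} The map $H^1(F,\cT)\to\prod_{v\in S}H^1(F_v,\cT)$ is surjective for
every finite set $S$ of places.
\end{lemma}

\begin{proof}
The exponential sequence identifies $H^2(\,\cdot\,,\cT)$ with
$H^3(\,\cdot\,,X)$. The first part is then Tate's theorem that $H^3(F,X)$ is the
sum of the groups $H^3(F_v,X)$ over the real places, see
\cite[Chapter I, \S4]{Mi}.

For the second part, let $\bT$ be the torus over $F$ with character group $X$.
By the duality of Tate--Nakayama and Langlands \cite{La}, $H^1(F_v,\cT)$ is the
group of characters of finite order of $\bT(F_v)$, and $H^1(F,\cT)$ maps onto
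the group of characters of finite order of $\bT(\A_F)/\bT(F)$, compatibly with
localisation. We may assume that $S$ contains the archimedean places. Let $\chi$
be a character of finite order of $\bT(F_S)=\prod_{v\in S}\bT(F_v)$, and let $U$
be an open compact subgroup of $\bT(\A_F^S)$. The group
$\bT(F)\cap(\bT(F_S)\times U)$ is finitely generated. By Chevalley's congruence
subgroup theorem \cite{Ch}, it lies in the kernel of $\chi$ once $U$ is small
enough. Then $\chi$ extends to a character of $\bT(F)\bT(F_S)U$ which is trivial
on $\bT(F)U$. This subgroup is open and of finite index in $\bT(\A_F)$, so the
character extends further to a character of finite order of $\bT(\A_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
Assume (1). An unramified $\varphi_u$ has its image in a torus, so it suffices
to show that any family satisfying (1) extends. We add to $S$ the missing
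archimedean places, with trivial $\varphi_v$. After conjugation, all the
$\varphi_v$ take values in the normaliser $\cN$ of one maximal torus
$\cT=X\otimes\C^\times$. Let $\bar\varphi_v:\Gamma_v\to W$ be their images.

The family $(\bar\varphi_v)$ extends to $F$ by the well-known argument with
generic extensions, cf.\ \cite{Sa}. Namely, $W$ is a reflection group on
$X\otimes\Q$, so the quotient by $W$ is an affine space, and over a dense open
subset of it the quotient map is a $W$-torsor. By Hilbert's Theorem 90, every
$W$-torsor over $F_v$ is the fibre at an $F_v$-point of this open subset, and
nearby points have isomorphic fibres. Weak approximation gives a homomorphism
$\psi:\Gamma_F\to W$ whose restrictions are conjugate to the $\bar\varphi_v$.
Conjugating $\varphi_v$ by $\cN$, we may assume that
$\psi|_{\Gamma_v}=\bar\varphi_v$.

Let $\Gamma_F$ act on $\cT$ through $\psi$. The obstruction to lifting $\psi$ to
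$\cN$ lies in $H^2(F,\cT)$. It vanishes at the real places, where $\varphi_v$ is
a lift. So by Lemma \ref{tori} there is a lift $\rho_0$. For $v\in S$ we have
$\varphi_v=c_v\cdot\rho_0|_{\Gamma_v}$, where $c_v$ is a cocycle with values in
$\cT$. By the same lemma there is a global cocycle $c$ which is cohomologous to
$c_v$ at each $v\in S$. The homomorphism $c\cdot\rho_0$ extends the family.

Assume (2). By Jordan's theorem there is a number $J$ such that every finite
subgroup of $\cG$ has an abelian normal subgroup of index at most $J$. The
elements of finite order are Zariski dense in $\cT$, so there is one, $x$, such
that the centraliser of $x^{J!}$ in $\cG$ is $\cT$. Let $\varphi_u$ take
Frobenius to $x$, and let $R$ be the image of an extension, conjugated so that
$x\in R$. An abelian normal subgroup $A\subset R$ of index at most $J$ contains
$x^{J!}$. So $A\subset\cT$, and the centraliser of $A$ is $\cT$. Hence $R$
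normalises $\cT$, which gives (1).

For the last assertion we use the fact that a finite supersolvable group of
automorphisms of a connected complex reductive group stabilises a maximal torus
\cite[II, 5.16]{SS}. This disposes of the archimedean places. At a finite place
of residue characteristic $p\nmid|W|$, it shows that the image $P$ of wild
inertia normalises a maximal torus. As $P$ has trivial image in $W$, it lies in
that torus. The identity component of the centraliser of $P$ is then reductive,
and has the same rank as $\cG$. The group $\varphi_v(\Gamma_v)$ acts on it
through the metacyclic group $\varphi_v(\Gamma_v)/P$, and so stabilises one of
its maximal tori.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
Take $\cG=GL_n(\C)$, so that $|W|=n!$. Condition (1) of Theorem \ref{reductive}
says that each $\varphi_v$ is monomial, that is, a direct sum of representations
induced from characters. If all the residue characteristics exceed $n$, every
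family therefore extends. To make the extension irreducible, we first add one
more finite place to $S$, and prescribe there an irreducible representation
induced from a character of the unramified extension of degree $n$.

Conversely, suppose that $v\in S$ has residue characteristic $p\leq n$, and let
$u$ be another finite place in $S$. Let Frobenius at $v$ act on $\F_p^2$ through
an element of order $p+1$ of $SL_2(\F_p)$. This is an irreducible symplectic
module, so Lemma \ref{koch} gives a primitive representation $\tau$ of
$\Gamma_v$ of dimension $p$. After a twist we may assume that $\det\tau$ has
order greater than $2$.

Put $\varphi_v=\tau\oplus1^{n-p}$. If $\varphi_v$ were monomial, some
$\tau\oplus1^b$ would be induced from a character. The case $b=0$ is excluded
because $\tau$ is primitive. For $b>0$, Frobenius reciprocity shows that the
character is trivial, so that $\det\tau$ has order at most $2$. Hence
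$\varphi_v$ is not monomial. By Theorem \ref{reductive} there is an unramified
$\varphi_u$ such that the pair $(\varphi_v,\varphi_u)$ does not extend to $F$.
No family containing this pair extends.
\end{proof}

\end{document}
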